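# A Data-Driven Comparison of Hamming Errors for Every Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Variable selection methods are often compared by their Hamming errors. This loss is unobserved, and existing comparisons rely on ideal tuning parameters and structured designs. We remove both restrictions in the rare and weak signal model. We construct a score that measures the Hamming error of every set of variables simultaneously, up to a common shift, powers of $\log p$, and a small remainder. It is computed by one convex quadratic program, without knowledge of the sparsity or the signal strength, and the design is arbitrary. As a consequence, any list of methods can be tuned and compared on the observed data with no loss in the phase diagram. Moreover, a tuning-free form of best subset selection attains the optimal phase diagram for every design.

## 1 Introduction

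Suppose we observe $y\in\mathbb R^n$ and $X=[x_1,\dots,x_p]$, where

$$y=X\beta+z,\qquad \|x_j\|\le 1,\qquad z\sim\mathcal N(0,I_n),\tag{1}$$

and wish to find $S=\mathrm{Supp}(\beta)$. For correlated columns there are many methods to choose from, including Lasso, Elastic net, non-convex penalties, thresholded Lasso and stepwise algorithms. Each has its own tuning parameters.

Ke and Wang (2022) ranked six such methods by the Hamming error $H(A,S)=|A\triangle S|$ of the selected set $A$. In their analysis the Gram matrix consists of $2\times2$ blocks, and each method is tuned by an oracle. They left open the phase diagrams under data-driven tuning. Behind that problem lies a broader one: *can we tell, from the data and the design at hand, which of several selected sets has the fewest errors?*

We answer this question in their *rare and weak signal model* (Donoho and Jin, 2004). For unknown constants $\vartheta\in(0,1)$ and $r>0$,

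$$\beta=\tau\mathbf 1_S,\qquad \tau=\sqrt{2r\log p},\qquad \text{each } j \text{ lies in } S \text{ independently with probability } \epsilon=p^{-\vartheta}.\tag{2}$$

We assume nothing about $X$ beyond (1).

Earlier results on optimal Hamming error need structure in the design. Ji and Jin (2012) and Jin, Zhang and Zhang (2014) treat sparse Gram matrices, and Ke, Jin and Fan (2014) treat Gram matrices that a linear filter makes sparse. Their optimal tuning depends on $(\vartheta,r)$. Adaptive selectors are known for orthogonal and isotropic designs (Butucea et al., 2018; Ndaoud and Tsybakov, 2020). Data-driven rules based on Lasso statistics have been studied for iid Gaussian designs (Weinstein et al., 2020; Hidmi and Weinstein, 2026).

Our criterion is a relative of the extended BIC (Chen and Chen, 2008) and of the penalties of Birgé and Massart (2001). Penalized criteria are known to find the true model under identifiability conditions (Chen and Chen, 2008; Fan and Tang, 2013; Guo, Zhu and Fan, 2020); see also Zhang, Liu and Yang (2026) for correlated designs. We need no such condition, and we cover the regime where errors are unavoidable.

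## 2 A preview of main results and some discussions

Let $R^*(\vartheta,r)$ be the smallest expected Hamming error on the design $X$, over all estimators that know $(\vartheta,r)$. Write $L_p$ for a factor $p^{o(1)}$. A method with expected Hamming error $L_pp^{1-h}$ is in one of three regions:

- *exact recovery*, if $h>1$;
- *almost full recovery*, if $\vartheta<h<1$;
- *no recovery*, if $h\le\vartheta$.

These regions form its phase diagram in the $(\vartheta,r)$ plane.

Let $\mathcal A$ be any list of sets, computed in any way from the same data. We give a polynomial-time rule that picks $\hat A\in\mathcal A$. For every $\kappa<1$ there is $c>0$ such that

$$\mathbb EH(\hat A,S)\ \le\ C(\log p)^5\ \mathbb E\min_{A\in\mathcal A}H(A,S)\ +\ p^{-c}\{1+R^*(\kappa\vartheta,\kappa r)\}.\tag{3}$$

The first term is the error of the best set in hindsight. The second is smaller than the optimal error at a nearby point of the phase space, plus $o(1)$.

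**Discussion of the design.** Duplicated columns, pervasive factors and $n\ll p$ are all allowed. The usual eigenvalue conditions are replaced by the last term of (3). We show that the mere existence of a good selector forces a penalized likelihood to grow linearly with the Hamming distance from $S$.

**Discussion of data-driven tuning.** Taking $\mathcal A$ to be the outputs of one method over a grid of tuning parameters recovers its ideal phase diagram. Pooling several methods gives the best of their diagrams at every point. The bound does not depend on the length of the list.

**Discussion of best subset selection.** Ji and Jin (2012) and Jin, Zhang and Zhang (2014) showed that $L^0$-penalization is not optimal, even when ideally tuned. That estimator gives each selected variable a free coefficient. If the selected variables share one fitted coefficient, then penalized least squares becomes optimal under (2), on every design and without tuning.

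## 3 Main results

Write $\ell=\log p$ and $s=p^{1-\vartheta}$. The constants $C,c>0$ depend only on $(\vartheta,r,\kappa)$. All statements hold for $p\ge p_0(\vartheta,r,\kappa)$, uniformly in $n$ and $X$.

### 3.1 An observable measure of the Hamming error

Let $K=\lceil\ell^4\rceil$. Let $P$ project onto the orthogonal complement of the span of $X\mathbf 1$ and the $K$ leading left singular vectors of $X$ (all of them, if there are fewer). Define

$$\Lambda(k)=\log\binom{p}{\min\{k,\lfloor p/2\rfloor\}},\qquad \mathrm{pen}(k)=\frac{\ell}{\ell-1}\,\Lambda(k),$$

and, for $T\subset\{1,\dots,p\}$,

$$Q(t,T)=\tfrac12\|P(y-tX\mathbf 1_T)\|^2+\mathrm{pen}(|T|),\qquad Q(T)=\min_{1\le t\le\ell}Q(t,T).$$

On a strongly correlated design, a few errors can cause a very large residual. The score therefore allows a paid correction of the candidate set:

$$\mathrm{Score}(A)=\min_{1\le t\le\ell,\ v\in[0,t]^p}\Big\{\tfrac12\|P(y-Xv)\|^2+4\ell\,\|v-t\mathbf 1_A\|_1\Big\}+\mathrm{pen}(|A|).\tag{4}$$

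This is a convex quadratic program in $(t,v)$. It involves neither $\vartheta$ nor $r$.

**Theorem 1 (The score measures the Hamming error).** *Assume (1)–(2) and fix $\kappa\in(0,1)$. There is a random variable $\Xi\ge0$ with*

$$\mathbb E\,\Xi\le p^{-c}\{1+R^*(\kappa\vartheta,\kappa r)\}$$

*such that, with probability at least $1-p^{-2}$, every $A\subset\{1,\dots,p\}$ satisfies*

$$Q(A)-Q(S)\ \ge\ \frac{H(A,S)}{C\ell^3}-\Xi,\tag{5}$$

$$\frac{H(A,S)}{C\ell^3}-\Xi\ \le\ \mathrm{Score}(A)-Q(S)\ \le\ 5\ell^2H(A,S).\tag{6}$$

### 3.2 Data-driven tuning

**Theorem 2 (Oracle inequality).** *Assume (1)–(2). Let $\mathcal A$ be any nonempty, data-dependent family of sets, and let $\hat A$ minimize the score over $\mathcal A$. Then (3) holds for every $\kappa\in(0,1)$.*

**Corollary 1.** *Along any sequence of designs, let $\hat S_1,\hat S_2,\dots$ be selectors with $\mathbb EH(\hat S_i,S)=L_pp^{1-h_i(\vartheta,r)}$, where each $h_i$ is continuous. Put $h=\sup_ih_i$, and let $\mathcal A$ consist of the first $M_p\to\infty$ selectors. Then $\mathbb EH(\hat A,S)\le p^{1-h+o(1)}$ if $h\le1$, and $\mathbb EH(\hat A,S)\to0$ if $h>1$.*

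The exponents computed by Ke and Wang are continuous in $(\vartheta,r)$ and in the tuning constants. Enumerating the rational tuning constants therefore shows that each of their six ideal phase diagrams is achieved by a data-driven rule.

### 3.3 Best subset selection and the optimal phase diagram

Let $\hat S^{\rm BS}$ minimize $Q(T)$ over all $T$. For a sequence of designs, define the optimal exponent

$$h^*(\vartheta,r)=1-\limsup_{p\to\infty}\frac{\log R^*(\vartheta,r)}{\log p}.$$

**Theorem 3 (Adaptive optimality for every design).** *Under (1)–(2), for every $\kappa\in(0,1)$,*

$$\mathbb EH(\hat S^{\rm BS},S)\le p^{-c}\{1+R^*(\kappa\vartheta,\kappa r)\}.\tag{7}$$

*For any sequence of designs, the following holds at all but countably many points of each ray from the origin in the phase space. If $h^*<1$, then $\mathbb EH(\hat S^{\rm BS},S)\le p^{1-h^*+o(1)}$. If $h^*\ge1$, then $\mathbb EH(\hat S^{\rm BS},S)\to0$.*

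Inequality (7) also shows that the transition to exact recovery is sharp on every design. If some estimator makes $p^{o(1)}$ errors at one point, exact recovery is possible at every later point of the same ray.

**Corollary 2.** *If $X'X$ is block diagonal with $2\times2$ blocks having unit diagonal and off-diagonal entry $\rho\in(-1,1)$, then $\hat S^{\rm BS}$ achieves exact recovery above the optimal curve*

$$U^*(\vartheta)=\max\Big\{(1+\sqrt{1-\vartheta})^2,\ \ \frac{2(1-\vartheta)}{1-\rho},\ \ \frac{(1+\sqrt{1-2\vartheta})^2}{2(1+\rho)}\Big\},$$

*where the last term is omitted for $\vartheta>1/2$.*

At $(\vartheta,\rho)=(0.1,0.5)$ this curve equals $3.80$. The best of the six ideally tuned methods of Ke and Wang needs $r>4.53$.

### 3.4 Unequal coefficients

Theorems 1–3 use the common coefficient in (2). On well-conditioned designs, a simpler argument handles arbitrary supports and unequal coefficients. Following Rasines and Young (2023), draw an independent $w\sim\mathcal N(0,I_n)$ and set

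$$y^{(1)}=y+\ell^{-1/8}w,\qquad y^{(2)}=y-\ell^{1/8}w.$$

The noise variance of $y^{(1)}$ tends to one. Let $P_A$ project onto the span of the columns in $A$.

**Theorem 4.** *Assume (1), with $\beta$ fixed and $\sqrt{2r\ell}\le|\beta_j|\le\ell$ on $S$. Suppose the eigenvalues of $X_T'X_T$ lie in $[c_1,C_1]$ whenever $|T|\le|S|+k_0$, for constants $c_1,C_1>0$. Let $A_1,\dots,A_M$ be sets of size at most $k_0$ computed from $y^{(1)}$, with $\log M=o(\ell^{1/4})$. Let $\hat A$ minimize $\|(I-P_A)y^{(2)}\|^2+\sqrt\ell\,|A|$ among them. Then*

$$\mathbb EH(\hat A,S)\le O(\ell^{3/2})\,\mathbb E\min_iH(A_i,S)+o(1).$$

## 4 Conclusion

In the rare and weak model, neither ideal tuning nor a tractable design is needed to compare variable selection methods by Hamming error. One convex program per candidate makes the comparison on the observed data.

The results have limits. The noise variance is known, and the guarantees concern exponents rather than constants. Inside the exact recovery region we prove that the error vanishes, but not at the oracle's rate. Choosing from a list takes polynomial time, but we make no such claim for $\hat S^{\rm BS}$. Finally, we treat arbitrary designs and unequal coefficients separately. A result covering both remains open.

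## References

- Abbe, E. and Sandon, C. (2023). A proof that Reed–Muller codes achieve capacity on symmetric channels. *FOCS*.
- Alweiss, R., Lovett, S., Wu, K. and Zhang, J. (2021). Improved bounds for the sunflower lemma. *Ann. Math.*
- Barron, A. and Cover, T. (1991). Minimum complexity density estimation. *IEEE Trans. Inf. Theory*.
- Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.*
- Butucea, C., Ndaoud, M., Stepanova, N. and Tsybakov, A. (2018). Variable selection with Hamming loss. *Ann. Statist.*
- Chen, J. and Chen, Z. (2008). Extended Bayesian information criteria for model selection with large model spaces. *Biometrika*.
- Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.*
- Fan, Y. and Tang, C. Y. (2013). Tuning parameter selection in high dimensional penalized likelihood. *JRSS B*.
- Guo, Y., Zhu, Z. and Fan, J. (2020). Best subset selection is robust against design dependence. Preprint.
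- Hidmi, L. and Weinstein, A. (2026). Empirical Bayes variable selection with Lasso statistics in the AMP framework. arXiv:2602.08486.
- Ji, P. and Jin, J. (2012). UPS delivers optimal phase diagram in high-dimensional variable selection. *Ann. Statist.*
- Jin, J., Zhang, C.-H. and Zhang, Q. (2014). Optimality of graphlet screening in high dimensional variable selection. *JMLR*.
- Ke, Z. T., Jin, J. and Fan, J. (2014). Covariate assisted screening and estimation. *Ann. Statist.*
- Ke, Z. T. and Wang, L. (2022). A comparison of Hamming errors of representative variable selection methods. *ICLR*.
- Mossel, E., Niles-Weed, J., Sun, N. and Zadik, I. (2022). A second moment proof of the spread lemma. Preprint.
- Ndaoud, M. and Tsybakov, A. (2020). Optimal variable selection and adaptive noisy compressed sensing. *IEEE Trans. Inf. Theory*.
- Nelson, E. (1973). The free Markoff field. *J. Funct. Anal.*
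- O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.
- Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*.
- Rasines, D. G. and Young, G. A. (2023). Splitting strategies for post-selection inference. *Biometrika*.
- Weinstein, A., Su, W., Bogdan, M., Barber, R. F. and Candès, E. (2020). A power analysis for knockoffs with the Lasso coefficient-difference statistic. Preprint.
- Zhang, Y., Liu, W. and Yang, Y. (2026). A unified descriptive-complexity framework for model selection under correlated designs. arXiv:2608.26618.

## A Sketch of the proof ideas

The proof of Theorem 1 has four ingredients.

1. We view $S$ as a random thinning of a denser support. A competing set that deletes many signals rarely survives the thinning, and the number of competitors is controlled by posterior entropy. This gives linear growth of the likelihood when $(\vartheta,r)$ is known. The idea comes from the spread lemma (Alweiss et al., 2021; Mossel et al., 2022).
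2. A majority vote over perturbed copies of the data gains a factor $p^{-c}$, which pays for the directions removed by $P$. Such votes are used in coding theory (Abbe and Sandon, 2023).
3. The coding inequality behind minimum description length (Barron and Cover, 1991) shows that any good fit has the right size and looks like a typical random set. A suitable norm then identifies the unknown coefficient.
4. Maurey's randomized rounding (Pisier, 1981) passes from $Q$ to the convex score.

For a set $T$, we write throughout

$$\Delta=\mathbf 1_T-\mathbf 1_S,\qquad d_+=|T\setminus S|,\qquad d_-=|S\setminus T|,\qquad d=d_++d_-=H(T,S).$$

## B Comparing nearby points of the phase space

Let $\mathrm{Ent}(\vartheta,r)$ be the conditional entropy of $S$ given $y$. In the *assisted* experiment, we also observe a set $N$ that contains each $j\notin S$ independently with probability $1/\ell$. Denote its optimal Hamming error and conditional entropy by $R^\circ$ and $\mathrm{Ent}^\circ$.

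All four quantities are nonincreasing in $r$, since an observer can add noise. Also $\mathrm{Ent}^\circ\le\mathrm{Ent}$. Fano's inequality for each coordinate, with concavity, gives $\mathrm{Ent}\le R^*\log(ep/R^*)$, and likewise in the assisted experiment. Hence

$$\mathrm{Ent}\le5\ell R^*+p^{-2},\qquad \mathrm{Ent}^\circ\le5\ell R^\circ+p^{-2}.\tag{8}$$

The first two lemmas hold for any design with $\|x_j\|\le1$, with constants depending on the points of the phase space involved. We write $\epsilon_i=p^{-\vartheta_i}$ and $\tau_i=\sqrt{2r_i\ell}$.

**Lemma B.1.** *Let $0<\vartheta_1<\vartheta<1$ and $r_1>0$, and draw $S$ as in (2). There is $\Phi=\Phi(S,z)\ge0$ with $\mathbb E\Phi\le2\,\mathrm{Ent}^\circ(\vartheta_1,r_1)$ such that, for all $T$,*

$$\frac{\tau_1^2}2\|X\Delta\|^2-\tau_1\langle z,X\Delta\rangle\ \ge\ \ell(\vartheta d_--\vartheta_1d_+)-Cd-\Phi.\tag{9}$$

*Consequently,*

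$$R^*(\vartheta,r_1)\le\mathrm{Ent}^\circ(\vartheta_1,r_1).\tag{10}$$

*Proof.* Draw $(S_1,N)$ from the assisted experiment at $(\vartheta_1,r_1)$, with data $y_1=\tau_1X\mathbf 1_{S_1}+z$. Obtain $S$ by keeping each element of $S_1$ independently with probability $q=\epsilon/\epsilon_1$.

Call $F=(F_+,F_-)$ *admissible* if $F_-\subset S_1$ and $F_+\cap(S_1\cup N)=\emptyset$. Put $\Delta_F=\mathbf 1_{F_+}-\mathbf 1_{F_-}$. The posterior odds of $(S_1\cup F_+)\setminus F_-$ against $S_1$ are $e^{W(F)}$, where

$$W(F)=\tau_1\langle z,X\Delta_F\rangle-\frac{\tau_1^2}2\|X\Delta_F\|^2-\lambda_1(|F_+|-|F_-|)$$

and $\lambda_1=\log\{(1-\epsilon_1)(1-1/\ell)/\epsilon_1\}=\vartheta_1\ell+o(1)$. Define

$$Z=\sum_{F\text{ admissible},\ F_-\subset S}q^{-|F_-|}e^{W(F)}\ \ge\ 1.$$

Averaging over the thinning gives

$$\mathbb E[Z\mid S_1,N,z]=\sum_{F\text{ admissible}}e^{W(F)}=\frac1{\mathbb P(S_1\mid y_1,N)}.$$

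By Jensen's inequality, $\mathbb E\log Z\le\mathrm{Ent}^\circ(\vartheta_1,r_1)$.

Now condition on $(S,z)$ and fix $T$. Each $j\notin S$ belongs to $S_1\cup N$ independently, with a common probability $\alpha\le\epsilon_1+1/\ell\le2/\ell$. Let $F_+=(T\setminus S)\setminus(S_1\cup N)$. Form $F_-$ by keeping each element of $S\setminus T$ independently with probability $1-\alpha$. Then $F$ occurs in the sum $Z$, and

$$\mathbb E\Delta_F=(1-\alpha)\Delta,\qquad \mathbb E\|X\Delta_F\|^2\le(1-\alpha)\big(\|X\Delta\|^2+\alpha d\big).$$

Averaging the inequality $\log Z\ge W(F)+|F_-|\log(1/q)$ yields

$$\Phi:=\frac{\mathbb E[\log Z\mid S,z]}{1-\alpha}\ \ge\ \tau_1\langle z,X\Delta\rangle-\frac{\tau_1^2}2\|X\Delta\|^2-\lambda_1d_++\Big(\lambda_1+\log\frac1q\Big)d_--\frac{\alpha\tau_1^2}2d.$$

Since $\lambda_1+\log(1/q)=\vartheta\ell+o(1)$ and $\alpha\tau_1^2\le4r_1$, this proves (9).

For (10), take data at $(\vartheta,r_1)$ and minimize $\frac12\|y-\tau_1X\mathbf 1_T\|^2+\frac12(\vartheta+\vartheta_1)\ell|T|$ over $T$. Comparing the minimizer with $S$ and using (9) gives $\{\frac12(\vartheta-\vartheta_1)\ell-C\}d\le\Phi$. Thus $d\le\Phi/2$ for large $p$. ∎

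**Lemma B.2.** *If $0<\vartheta_2<\vartheta_1<1$ and $0<r_2<r_1$, then $R^\circ(\vartheta_1,r_1)\le p^{-c}R^*(\vartheta_2,r_2)$.*

*Proof.* We use two hypercontractive inequalities, valid for $1<a<2$.

- If $z$ and $z^+$ are standard Gaussian vectors with coordinatewise correlation $u$ and $u^2\le a-1$, then $\|\mathbb E[f(z^+)\mid z]\|_2\le\|f\|_a$ (Nelson, 1973).
- On $\{0,1\}^p$ with the product Bernoulli$(\epsilon_2)$ measure, $\epsilon_2\le1/2$, let $\mathsf T_\varrho$ multiply the Fourier coefficients of degree $i$ by $\varrho^i$. If $\varrho^2\le(a-1)\epsilon_2^{2/a-1}$, then $\|\mathsf T_\varrho f\|_2\le\|f\|_a$ (O'Donnell, 2014, Chapter 10, General Hypercontractivity Theorem).

By Minkowski's inequality, the tensor product of the two operators is also a contraction from $L^a$ to $L^2$.

Consider the assisted experiment at $(\vartheta_1,r_1)$, and put $\alpha=(\epsilon_2-\epsilon_1)/(1-\epsilon_1)$. From $N$ we can generate sets $\Gamma_1,\Gamma_2,\Gamma_3$ that, given $S$, are independent and contain each $j\notin S$ independently with probability $\alpha$. To do so, give each $j\in N$ each nonempty membership pattern with $\ell$ times its target probability. This is possible because $3\alpha\ell\le1$.

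With $u=\sqrt{r_2/r_1}$ and fresh standard Gaussian vectors $z_i$, form

$$y_i=u(y+\tau_1X\mathbf 1_{\Gamma_i})+\sqrt{1-u^2}\,z_i,\qquad i=1,2,3.$$

Each $y_i$ follows the unassisted model at $(\vartheta_2,r_2)$, with support $S\cup\Gamma_i$. Apply the Bayes rule of that model to each $y_i$, and delete $\Gamma_i$ from its output. Then take a coordinatewise majority vote.

Let $E_j$ be the event that the Bayes rule errs at coordinate $j$ about $S\cup\Gamma_1$. Put $\delta_j=\mathbb P(E_j)\le\epsilon_2$ and $e_j=\mathbb P(E_j\mid S,z)$. Off $E_j$, the first vote is correct about $S$. The three votes are conditionally iid, so the majority errs with probability at most $3\,\mathbb Ee_j^2$.

The indicators of $j\in S$ and $j\in S\cup\Gamma_1$ have correlation $\varrho$, where

$$\varrho^2=\frac{\epsilon_1(1-\epsilon_2)}{\epsilon_2(1-\epsilon_1)}\le p^{-(\vartheta_1-\vartheta_2)}.$$

Conditioning on $S$ maps each Fourier basis function of $S\cup\Gamma_1$ of degree $i$ to $\varrho^i$ times the corresponding basis function of $S$. Hence $\|e_j\|_2$ equals the $L^2$ norm of the tensor product operator above applied to $1_{E_j}$.

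Choose $a<2$ with $a-1\ge u^2$ and $\vartheta_2(2/a-1)<\vartheta_1-\vartheta_2$. For large $p$ both inequalities apply, and $\mathbb Ee_j^2\le\delta_j^{2/a}\le\epsilon_2^{2/a-1}\delta_j$. Summing over $j$ completes the proof. ∎

A tilde will indicate the projected experiment, with design $\tilde X=PX$, data $Py$ and noise $Pz$. Put $\kappa_1=(1+\kappa)/2$.

**Lemma B.3.** *There are $c_0>0$ and $\Phi\ge0$ such that, for all $T$,*

$$\frac{\tau^2}2\|\tilde X\Delta\|^2-\tau\langle z,\tilde X\Delta\rangle+\vartheta\ell(d_+-d_-)\ \ge\ c_0\ell d-\Phi,\tag{11}$$

*and*

$$\mathbb E\Phi+\widetilde{\mathrm{Ent}}(\vartheta,\kappa_1r)\le p^{-c}\{1+R^*(\kappa\vartheta,\kappa r)\}.$$

*Proof.* Abbreviate $(\kappa\vartheta,\kappa r)$ to $[\kappa]$. Given $S$, the vectors $Py$ and $(I-P)y$ are independent. So discarding $(I-P)y$ increases the conditional entropy by at most its mutual information with $S$. It has at most $K+1$ coordinates, each with signal variance at most $2r\ell p$, so this information is at most $\frac{K+1}2\log(1+2r\ell p)$. With (8), we get

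$$\widetilde{\mathrm{Ent}}[\kappa]\le C\ell^5(1+R^*[\kappa]).$$

Choose $\kappa_2\in(\kappa,\kappa_1)$. Lemma B.2, monotonicity in $r$ and (10) give

$$\tilde R^\circ[\kappa_1]\le p^{-c}\tilde R^*[\kappa_2]\le p^{-c}\tilde R^*(\kappa_2\vartheta,\kappa r)\le p^{-c}\,\widetilde{\mathrm{Ent}}[\kappa].$$

By (8), after decreasing $c$,

$$\widetilde{\mathrm{Ent}}{}^\circ[\kappa_1]\le p^{-c}(1+R^*[\kappa]).\tag{12}$$

Applying (10) and then (8) gives the same bound for $\widetilde{\mathrm{Ent}}(\vartheta,\kappa_1r)$, again with a smaller $c$.

Finally, apply (9) to $\tilde X$ with $(\vartheta_1,r_1)=[\kappa_1]$, and divide by $u=\sqrt{\kappa_1}$. The left side of (11) is then at least

$$\vartheta\ell\{(u^{-1}-1)d_-+(1-u)d_+\}-Cd-\Phi/u.$$

This proves (11) with $c_0=(1-u)\vartheta/2$ and $\Phi/u$ renamed $\Phi$. Its expectation is controlled by (12). ∎

## C Proof of Theorem 1

In this section $X,y,z$ denote $PX,Py,Pz$, viewed in the range of $P$. Thus

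$$\|x_j\|\le1,\qquad X\mathbf 1=0,\qquad \|X\|^2\le p/K.$$

Write $G=X'X$ and $k=|S|$. For large $p$ we have $\tau\in[1,\ell]$.

**Part 1: Constructing the good event.** Define the norm

$$\phi(x)=\min_{v\in\mathbb R^p}\{\|x-Xv\|+\|v\|_1/\sqrt s\}.$$

It satisfies $\phi(x)\le\|x\|$ and $\phi(x_j)\le1/\sqrt s$. Let $\bar\phi_i$ be the mean of $\phi(X\mathbf 1_T)$ over sets $T$ of size $i$. Then $|\bar\phi_{i+1}-\bar\phi_i|\le1/\sqrt s$. Put

$$\mathrm{dev}(T)=\big|\phi(X\mathbf 1_T)-\bar\phi_{|T|}\big|\ \text{ if }|T|\le4s,\qquad \mathrm{dev}(T)=0\ \text{ otherwise}.$$

Suppose a function of a uniform $i$-subset changes by at most $\delta$ when one element is swapped. By Azuma's inequality, it deviates from its mean by more than $x$ with probability at most $2e^{-x^2/(2i\delta^2)}$. Thus, for a uniform set $T$ of any given size,

$$\mathbb P(\mathrm{dev}(T)>x)\le2e^{-x^2/32},\qquad \mathbb Ee^{\mathrm{dev}(T)^2/64}\le3.\tag{13}$$

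With probability $1-O(p^{-3})$, the following all hold:

$$\begin{gathered}
s/2\le k\le2s,\qquad \mathrm{dev}(S)\le C\sqrt\ell,\qquad \|X\mathbf 1_S\|\le C\sqrt{s\ell},\\
\|X'z\|_\infty\le C\sqrt\ell,\qquad |\langle z,X\mathbf 1_S\rangle|\le C\ell\sqrt s,\qquad \|G\mathbf 1_S\|_\infty\le C\big(\sqrt{s\ell/K}+\ell\big).
\end{gathered}\tag{14}$$

The first two bounds follow from Chernoff's bound and (13). The third follows from Azuma's inequality, because $X\mathbf 1=0$ gives $\mathbb E[\|X\mathbf 1_S\|^2\mid k]\le k$. The next two are Gaussian tail bounds. The last is Bernstein's inequality: $(G\mathbf 1_S)_j$ has mean zero, summands bounded by one, and variance at most $\epsilon\|X'x_j\|^2\le s/K$.

Next let $u_0=1-2/\ell$, $u_1=1-1/\ell$ and $u_2=1$. For each of these three values of $u$, set $y_u=u\tau X\mathbf 1_S+z$. Let $f_u$ be the marginal density of $y_u$, and put

$$\jmath_u=-\log\mathbb P(S\mid y_u),\qquad \jmath=\max_u\jmath_u.$$

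Since $u^2\ge\kappa_1$, we have $\mathbb E\jmath\le3\widetilde{\mathrm{Ent}}(\vartheta,\kappa_1r)$.

Consider two deterministic families of vectors $\mu$, with weights $\omega$:

- $\mu=tX\mathbf 1_T$, for $t\in p^{-4}\mathbb Z\cap[1,\ell]$ and any $T$, with $\omega=\exp\{-\Lambda(|T|)+\mathrm{dev}(T)^2/64\}$;
- $\mu=\tau X\nu$, for $\nu\in\mathbb Z^p$, with $\omega=(4p)^{-\|\nu\|_1}$.

By (13), the total weight is at most $p^6$. Let $\varphi$ be the standard Gaussian density. Since $\mathbb E[\varphi(y_u-u\mu)/f_u(y_u)]=1$, Markov's inequality shows that, with probability at least $1-p^{-3}$,

$$\omega\,\varphi(y_u-u\mu)\le p^9f_u(y_u)\quad\text{for all members of both families}.$$

By Bayes' formula, $f_u(y_u)=\pi(S)\varphi(z)e^{\jmath_u}$, where $\pi$ is the prior. Also $\pi(S)\le e^{-\Lambda(k)}$ when $k\le p/2$. Writing $w=\tau X\mathbf 1_S-\mu$ and $J=\jmath+10\ell$, we obtain

$$\frac{u^2}2\|w\|^2+u\langle z,w\rangle+\log\frac1\omega-\Lambda(k)\ \ge\ -J,\qquad u\in\{u_0,u_1,u_2\}.\tag{15}$$

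This holds for all real $t\in[1,\ell]$. Indeed, by (14), moving $t$ to the grid changes the left side by $o(1)$, and $J$ has $\ell$ to spare.

From now on we work on the event where (14) and (15) hold. Its probability is at least $1-p^{-2}$.

**Part 2: A good fit has the right mean and the right size.** Fix $t\in[1,\ell]$ and a set $T$. Put

$$w=\tau X\mathbf 1_S-tX\mathbf 1_T,\qquad a=\tfrac12\|w\|^2,\qquad b=\langle z,w\rangle,\qquad D=\Lambda(|T|)-\Lambda(k),$$

$$g=Q(t,T)-Q(\tau,S)=a+b+D/u_1,\qquad m=\max\{g,0\}+J\ge10\ell.$$

Let $\psi(u)=u^2a+ub+D$. By (15), $\psi(u_i)\ge\mathrm{dev}(T)^2/64-J$ for $i=0,1,2$. Also $u_1g=\psi(u_1)+u_1a/\ell$. Therefore

$$g\ge-2J,\qquad a\le C\ell m,\qquad \mathrm{dev}(T)^2\le Cm,\qquad |\psi(u_1)|\le m.$$

Both of the differences

$$\psi(u_2)-\psi(u_1)=\frac{(1+u_1)a+b}{\ell},\qquad \psi(u_0)-\psi(u_1)=-\frac{(u_0+u_1)a+b}{\ell}$$

are at least $-m$. It follows that

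$$|b|\le C\ell m,\qquad |D|\le|\psi(u_1)|+a+|b|\le C\ell m.\tag{16}$$

We claim that

$$d\le C\ell^3m+\Phi,\tag{17}$$

with $\Phi$ from Lemma B.3.

Suppose first that $m\ge s/\ell^2$. Since $\Lambda(i)\ge i/4$ for all $i\le p$,

$$d\le k+4\Lambda(k)+4|D|\le Cs\ell+C\ell m\le C\ell^3m.$$

So assume $m<s/\ell^2$. The function $\Lambda$ is nondecreasing, and its increments on $[0,4s]$ are at least $c\ell$. Hence (16) gives $|T|\le4s$ and $\big||T|-k\big|\le Cm$.

**Part 3: A good fit has the right coefficient.** We first show that

$$\phi(X\mathbf 1_S)\ge c\sqrt s.\tag{18}$$

Write $\phi(X\mathbf 1_S)=\theta\sqrt s$, and choose $v$ with $\|X(\mathbf 1_S-v)\|\le\theta\sqrt s$ and $\|v\|_1\le\theta s$. Round the coordinates of $v$ independently and without bias to neighboring integers, and call the result $\nu$. Then

$$\mathbb E\|\nu\|_1=\|v\|_1,\qquad \mathbb E\|X(\nu-v)\|^2\le\|v\|_1.$$

Apply (15) with $u=1$ and $\mu=\tau X\nu$, and average over the rounding. By (14),

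$$\frac{\tau^2}2(\theta^2+\theta)s+C\tau\big(\ell\sqrt s+\theta s\sqrt\ell\big)+\theta s\log(4p)\ \ge\ \Lambda(k)-J.$$

The right side is at least $cs\ell$, because $k\ge s/2$ and $J\le m<s$. This forces $\theta\ge c$, proving (18).

By Part 2 and (14),

$$|\phi(X\mathbf 1_T)-\phi(X\mathbf 1_S)|\le\mathrm{dev}(T)+\mathrm{dev}(S)+\frac{\big||T|-k\big|}{\sqrt s}\le C\sqrt m.$$

Since $\phi$ is a norm, we also have

$$|t\phi(X\mathbf 1_T)-\tau\phi(X\mathbf 1_S)|\le\|w\|\le C\sqrt{\ell m}.$$

Combining these two bounds with $t\le\ell$ and (18) gives

$$|t-\tau|\le C\ell\sqrt{m/s}.\tag{19}$$

Now $tX\Delta=(\tau-t)X\mathbf 1_S-w$, with $t\ge1$. So (14), (16) and (19) imply

$$\|X\Delta\|^2\le C\ell^3m,\qquad |\langle z,X\Delta\rangle|\le C\ell^{3/2}m.$$

Substituting these bounds and $|d_+-d_-|\le Cm$ into (11) proves (17).

**Part 4: Proof of (5).** Let $\bar g=Q(t,T)-Q(S)$ and $\Psi=\jmath+\Phi$. We have $\bar g\ge g$ and $m\le g+3J$. So (17) gives

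$$\bar g\ \ge\ \frac d{C\ell^3}-3\Psi-30\ell.\tag{20}$$

Set $\Xi=33\ell\Psi$. By Lemma B.3, $\mathbb E\,\Xi$ has the stated bound, after decreasing $c$. We show that

$$\bar g\ge\frac d{C\ell^3}-\Xi.\tag{21}$$

If $\Psi\ge1$, this follows from (20). If $\Psi<1$ and $\bar g\ge\ell$, it follows from (20) after enlarging $C$.

It remains to treat $\Psi<1$ and $\bar g<\ell$. In this case $m\le C\ell$, so (17) and (19) give

$$d\le C\ell^4,\qquad |t-\tau|\le C\ell^{3/2}/\sqrt s.$$

Since $Q(S)\le Q(t,S)$,

$$\bar g\ \ge\ \frac{t^2}2\|X\Delta\|^2-t\langle z,X\Delta\rangle-t(\tau-t)\langle G\mathbf 1_S,\Delta\rangle+\frac D{u_1}.$$

We compare this with the left side of (11), term by term.

- Replacing $t$ by $\tau$ in the first two terms changes them by $o(1)\,d$, because $\|X\Delta\|\le d$ and $|\langle z,X\Delta\rangle|\le C\sqrt\ell\,d$.
- By (14) and $K\ge\ell^4$, the third term has absolute value at most $C\ell^2s^{-1/2}(\sqrt{s\ell/K}+\ell)\,d\le C\sqrt\ell\,d$.
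- The increments of $\Lambda$ on $[s/4,4s]$ equal $\vartheta\ell+O(1)$. So the last term is $\vartheta\ell(d_+-d_-)+O(d)$.

Hence (11) gives $\bar g\ge(c_0\ell-C\sqrt\ell)d-\Phi\ge d-\Phi$, which proves (21). Minimizing (21) over $t$ gives (5).

**Part 5: Proof of (6).** The increments of $\mathrm{pen}$ lie in $[0,2\ell]$.

For the upper bound, take $t$ attaining $Q(S)$ and $v=t\mathbf 1_S$ in (4). This gives

$$\mathrm{Score}(A)\le Q(S)+(4\ell^2+2\ell)H(A,S)\le Q(S)+5\ell^2H(A,S).$$

For the lower bound, let $(t,v)$ attain $\mathrm{Score}(A)$, and put $\delta=\|v/t-\mathbf 1_A\|_1$. Let $T$ contain each $j$ independently with probability $v_j/t$. Averaging over $T$,

$$\mathbb EH(T,A)=\delta,\qquad \mathbb E\|y-tX\mathbf 1_T\|^2\le\|y-Xv\|^2+t^2\delta,\qquad \mathbb E\,\mathrm{pen}(|T|)\le\mathrm{pen}(|A|)+2\ell\delta.$$

Since $t^2/2+2\ell+1\le4\ell t$, some $T$ satisfies $Q(T)+H(T,A)\le\mathrm{Score}(A)$. By (5) and the triangle inequality,

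$$\mathrm{Score}(A)-Q(S)\ \ge\ \frac{H(T,S)}{C\ell^3}+H(T,A)-\Xi\ \ge\ \frac{H(A,S)}{C\ell^3}-\Xi.\qquad∎$$

## D Proofs of Theorems 2–3 and the corollaries

**Theorem 2.** On the event of Theorem 1, (6) gives

$$H(\hat A,S)\le C\ell^3\Big\{5\ell^2\min_{A\in\mathcal A}H(A,S)+\Xi\Big\}.$$

The complementary event contributes at most $p\cdot p^{-2}$ to the expectation. Decreasing $c$ gives (3). ∎

**Corollary 1.** Fix $i$. For large $p$ the list contains $\hat S_i$. Also $R^*(\kappa\vartheta,\kappa r)$ is at most the risk of $\hat S_i$ at that point. So (3) gives

$$\mathbb EH(\hat A,S)\le L_pp^{1-h_i(\vartheta,r)}+p^{-c}\{1+L_pp^{1-h_i(\kappa\vartheta,\kappa r)}\}.$$

If $h>1$, choose $i$ and then $\kappa$ so that both values of $h_i$ exceed one. If $h\le1$, let $\kappa\uparrow1$ and take the supremum over $i$. ∎

**Theorem 3.** Since $Q(\hat S^{\rm BS})\le Q(S)$, inequality (5) gives $H(\hat S^{\rm BS},S)\le C\ell^3\Xi$ on the event of Theorem 1. This proves (7).

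Put $\bar h=\min\{h^*,1\}$. By (7), for every $\kappa<1$,

$$R^*(\vartheta,r)\le\mathbb EH(\hat S^{\rm BS},S)\le p^{1-\bar h(\kappa\vartheta,\kappa r)-c+o(1)}.$$

Hence $\bar h$ is nondecreasing along each ray, and so has at most countably many discontinuities on it. At a continuity point with $h^*<1$, let $\kappa\uparrow1$. The points of the ray with $h^*\ge1$ form an interval. At each of them, except possibly the left endpoint, some $\kappa<1$ has $\bar h(\kappa\vartheta,\kappa r)=1$, so the risk tends to zero. ∎

**Corollary 2.** The blocks are independent problems with four hypotheses each. The Bayes risk of a block is within a constant factor of the largest prior-weighted testing error between two of its hypotheses. Gaussian tail bounds then give the exponent that also appears in Ke and Wang (2022):

$$h^*=\min_{U\ne V\subset\{1,2\}}\Big\{\vartheta\max(|U|,|V|)+\frac{\big(\omega_{UV}r-\vartheta\,\big||U|-|V|\big|\big)_+^2}{4\,\omega_{UV}r}\Big\}.$$

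Here $\omega_{UV}=(\mathbf 1_U-\mathbf 1_V)'B(\mathbf 1_U-\mathbf 1_V)$, and $B$ is the $2\times2$ block.

The pairs $(\emptyset,\{1\})$, $(\{1\},\{2\})$ and $(\emptyset,\{1,2\})$ have $\omega_{UV}=1$, $2(1-\rho)$ and $2(1+\rho)$. Requiring their exponents to exceed one gives the three terms of $U^*$. The condition for $(\{1\},\{1,2\})$ follows from that for the first pair. Since $h^*$ is continuous, (7) gives exact recovery wherever $h^*>1$. ∎

## E Proof of Theorem 4

The noise $\zeta$ in $y^{(2)}$ is $\mathcal N(0,\sigma^2I_n)$, with $\sigma^2=1+\ell^{1/4}$, and is independent of $y^{(1)}$. Condition on $y^{(1)}$.

Fix a candidate $A$, and define $d_\pm$ and $d$ with $T=A$. The eigenvalue condition gives

$$2c_1r\ell\,d_-\ \le\ m_A:=\|(I-P_A)X\beta\|^2\ \le\ C_1\ell^2d_-.$$

The projections $\Pi_1=P_{S\cup A}-P_A$ and $\Pi_2=P_{S\cup A}-P_S$ have ranks $d_-$ and $d_+$. The criterion at $A$ minus the criterion at $S$ equals

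$$\mathcal D_A=m_A+\sqrt\ell\,(d_+-d_-)+2\langle\zeta,\Pi_1X\beta\rangle+\|\Pi_1\zeta\|^2-\|\Pi_2\zeta\|^2.$$

Put $V_A=\|\Pi_1\zeta\|^2+\|\Pi_2\zeta\|^2$. Since $\|\Pi_1X\beta\|^2=m_A$, the last three terms sum to at most $m_A/2+3V_A$ in absolute value. Define

$$\Omega=\max_i\Big(3V_{A_i}-\tfrac12\sqrt\ell\,H(A_i,S)\Big)_+.$$

For large $p$, every candidate then satisfies

$$\tfrac12\sqrt\ell\,d-\Omega\ \le\ \mathcal D_A\ \le\ O(\ell^2)\,d+\Omega.$$

Consequently $H(\hat A,S)\le O(\ell^{3/2})\min_iH(A_i,S)+4\Omega/\sqrt\ell$.

It remains to bound $\mathbb E\Omega$. If $d=0$, then $V_A=0$. If $d\ge1$, the Cauchy–Schwarz inequality gives $\mathbb Ee^{V_A/(8\sigma^2)}\le2^{d/4}$. Using $x_+\le24\sigma^2e^{x/(24\sigma^2)}$, we get

$$\mathbb E\Big(3V_A-\tfrac12\sqrt\ell\,d\Big)_+\le24\sigma^2\,2^{d/4}e^{-\sqrt\ell\,d/(48\sigma^2)}\le e^{-c\ell^{1/4}}.$$

Thus $\mathbb E\Omega\le Me^{-c\ell^{1/4}}=o(1)$. ∎
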